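\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}

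\begin{document}

\title{A short proof of the tower property for loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the constant term formula of D.~Liu and Y.~Zhu, which carries Rallis's tower property over to theta liftings from orthogonal groups to symplectic loop groups. One identity in linear algebra replaces the classification of loop group orbits, and all quadratic spaces are treated at once. The absolute convergence of the lifting is also proved.
\end{abstract}

\maketitle

\section{Introduction}

Automorphic forms on loop groups go back to H.~Garland's work on Eisenstein series \cite{G}. Theta series entered the subject with Y.~Zhu's construction of the Weil representation of a symplectic loop group \cite{Z} (see also \cite{LZ1}), and with the Siegel--Weil formula of Garland and Zhu \cite{GZ1,GZ2}. D.~Liu and Zhu \cite{LZ2} then lifted cusp forms from orthogonal groups to symplectic loop groups and computed the constant terms of the liftings. This led them to nonzero cusp forms on loop $\mathrm{SL}_2$. Dual pairs of type II are studied in \cite{CZ}. Our purpose is to give a simpler proof of the main theorem of \cite{LZ2}.

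The model for that theorem is the tower property of S.~Rallis \cite{R}. When a cusp form is lifted to the groups of a Witt tower, the constant terms of each lifting are liftings to smaller groups of the tower. In particular the first nonzero lifting is cuspidal.

In the loop setting the statement is as follows; the notation is explained in Section~\ref{s2}. Let $F$ be a number field, $W$ a symplectic space and $V$ a quadratic space over $F$, and put $G=\Sp(W)$, $G'=\mathrm{O}(V)$. A cusp form $f$ on $G'(\A)$ and a vector $\phi$ in the loop Weil representation give a function $\theta^f_\phi$ on $\wt G(\A\la t\ra)$. A decomposition $W=\ell^+\oplus W_0\oplus\ell^-$, with $\ell^\pm$ isotropic, gives a standard maximal parabolic subgroup with unipotent radical $U$. Theorem~\ref{main}, which is \cite[Theorem 4.2]{LZ2}, identifies the constant term of $\theta_\phi^f$ along $U$ with the classical theta lifting of $f$ to $\wt\Sp(\ell^+\oplus t^{-1}\ell^-)$.

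The proof in \cite{LZ2}, the only one known to us, has two stages. Anisotropic $V$ is handled by explicit formulas for several families of unipotent elements. General $V$ requires the classification of $G'(F[[t]])$-orbits from \cite{GZ1}, a Bruhat decomposition on the affine Grassmannian, normal forms for orbit representatives, and the vanishing of negligible orbits from \cite{GZ2}.

None of this is needed here. The theta series is a sum over vectors $r$ that matter only modulo $(W\otimes V)[[t]]$, and the point is to choose a good representative. Either the orbit of $r$ contributes zero because a character of its stabilizer is nontrivial, or there is a representative at which the moment map vanishes on the relevant unipotent Lie algebra. In the second case, if $r$ does not belong to the classical theta series, its leading coefficient spans a nonzero isotropic subspace $E\subset V$. The identity \eqref{key} then shows that the stabilizer of $r$ maps onto the unipotent radical attached to $E$, with trivial character. So the orbit contributes zero because $f$ is cuspidal.

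Several of the ingredients are borrowed. The unfolding into orbits and the characters of stabilizers are used in \cite{GZ2,LZ2}. The appeal to cuspidality along the stabilizer of an isotropic subspace is Rallis's, and it also ends the proof in \cite{LZ2}. Lattice models and moment maps on lattice chains are familiar from the $p$-adic theta correspondence \cite{MVW,P,LMS}. Our contribution is Lemma~\ref{keylem}.

Section~\ref{s2} recalls the Weil representation. Section~\ref{s3} shows that the lifting converges absolutely. This is needed because the theta kernel grows faster than the polynomial rate asserted in \cite{LZ2} (Remark~\ref{growth}). Section~\ref{s4} proves the constant term formula, and uses only Proposition~\ref{conv} from Section~\ref{s3}. No result of \cite{LZ2} or \cite{GZ1} is used. Statements in \cite{LZ2} and \cite{GZ2} are numbered as in the arXiv versions.

\section{Weil representations and theta liftings}\label{s2}

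Let $\A$ be the adele ring of $F$ and $\psi$ a nontrivial character of $F\backslash\A$. We write $[M]=M(F)\backslash M(\A)$, and give $[M]$ volume one when $M$ is unipotent or pro-unipotent. Groups act on vectors from the right.

Put $\W=W\otimes V$ and fix a symplectic basis of it. The forms extend $F((t))$-bilinearly to Laurent series. We denote the extensions by $\la\,,\ra_t$ on $W((t))$ and $\W((t))$, and by $(\,,)$ on $V((t))$, and we set $\la\,,\ra=\Res\la\,,\ra_t$. For the residue form,
\[
\X=t^{-1}\W[t^{-1}],\qquad \Y=\W[[t]]
\]
are complementary Lagrangians of $\W((t))$, and $Y=W[[t]]$ is a Lagrangian of $W((t))$. Elements of $\X$ are written $x=\sum_{j\ge1}x_jt^{-j}$. A subscript $v$ or $\A$ indicates extension of the coefficients to $F_v$ or $\A$.

\subsection{Local theory}\label{local}

The Weil representation $\omega$ of \cite{Z} is a representation of a central extension $\wt\Sp(\W_v((t)))$ by $\mathbb C^\times$, on the functions on $\X_v$ that are Schwartz on every finite dimensional subspace. The Heisenberg group of $\W_v((t))$ acts on the same space, $\X_v$ by translations and $\Y_v$ by multiplication by characters. Conjugation by $\omega(g)$ induces the natural action of $g$ on the Heisenberg group.

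We always extend a function $\phi$ from $\X_v$ to $\W_v((t))$ by the rule
\begin{equation}\label{ext}
\phi(w+y)=\psi\big(\tfrac12\la w,y\ra\big)\phi(w),\qquad w\in\W_v((t)),\ y\in\Y_v.
\end{equation}
The central extension splits over $\Sp(\W_v[[t]])$, and the formula for the action of this subgroup \cite[Theorem 2.1, Lemma 2.4]{GZ2} becomes
\begin{equation}\label{act}
\omega(g)\phi(w)=\phi(wg).
\end{equation}
A reparametrization $\sigma=q_vt+\cdots$ acts on $\W_v((t))$ by substituting $\sigma^{-1}(t)$ for $t$, with half of the coordinates treated as $1$-forms. It normalizes the loop group and also acts on functions by \eqref{act}. On $t^{-j}\Y_v/t^{1-j}\Y_v=\W_v$ it induces $q_v^j\operatorname{diag}(1,q_v^{-1})$.

The following facts are used only in Section~\ref{s3}.
\begin{itemize}
\item[(a)] There is an Iwasawa decomposition $\wt\Sp(\W_v((t)))=\mathbb C^\times\Sp(\W_v[[t]])K_v$. The subgroup $K_v$ lies over $\Sp(\W_{\mathcal O_v}((t)))$ if $v$ is finite, and over a group of Laurent polynomial loops if $v$ is infinite \cite[\S2.2]{GZ2}.
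\item[(b)] For almost all finite $v$, $K_v$ fixes the characteristic function $\phi_{0,v}$ of $\X_{\mathcal O_v}$. For infinite $v$, it fixes up to scalars a Gaussian $\phi_{0,v}(x)=\exp(-c_v\sum_j\|x_j\|^2)$ \cite[Lemmas 2.5, 2.6]{GZ2}.
\item[(c)] For finite $v$, a function is called \emph{elementary} if it is bounded and fixed by the Heisenberg elements in $\varpi_v^k\W_{\mathcal O_v}((t))$ for some $k$. Such a function is supported in $\varpi_v^{-l}\X_{\mathcal O_v}$ for some $l$, and its $K_v$-translates are elementary \cite[Lemmas 3.1, 3.2]{GZ2}.
\end{itemize}

\subsection{Global theory}

Let $\A\la t\ra$ be the restricted product of the $F_v((t))$ with respect to the $\mathcal O_v((t))$. The local groups give an adelic group $\wt\Sp(\W_\A\la t\ra)$, which acts on the restricted tensor product of the local representations. Call $\bigotimes_v\phi_v$ \emph{basic} if $\phi_v$ is elementary for all finite $v$, equals $\phi_{0,v}$ for almost all $v$, and is $\phi_{0,v}$ times a polynomial in finitely many coordinates for infinite $v$. Let $\mathcal E$ be the span of the $\wt\Sp(\W_\A\la t\ra)$-translates of basic functions. Let $\Aut^+$ be the set of adelic reparametrizations $\sigma=qt+\cdots$ whose leading coefficient is an idele with $|q|>1$. The test functions of \cite{LZ2} are
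\[
\cS'(\X_\A)=\omega(\Aut^+)\,\mathcal E .
\]
This set is stable under $\wt\Sp(\W_\A\la t\ra)$. Formulas \eqref{ext} and \eqref{act} hold adelically, and they define an action of the whole group $\Sp(\W_\A[[t]])$ on functions on $\X_\A$. Since $\psi$ is trivial on $F$, the value $\phi(r)$ at a rational point $r\in\W((t))$ depends only on the class of $r$ in $\W((t))/\Y\cong\X$.

\subsection{Theta liftings}

For a totally isotropic subspace $E\ne0$ of $V$, let $N_E$ be the unipotent radical of its stabilizer in $G'$. A \emph{cusp form} is an automorphic form $f$ on $G'(\A)$ in the sense of \cite{BJ}, hence $K$-finite, such that
\begin{equation}\label{cusp}
\int_{[N_E]}f(nh)\,dn=0\qquad\text{for all such $E$ and all }h\in G'(\A).
\end{equation}
If $V$ is a hyperbolic plane this forces $f=0$. That convention is implicit in \cite{LZ2}, where cusp forms are taken to decay rapidly.

Write $G'[[t]]=G'\ltimes N$, where $N$ is the kernel of $h\mapsto h(0)$, and put $f(h)=f(h(0))$. The quotient $G'(F[[t]])\backslash G'(\A[[t]])$ carries the measure built from a Haar measure on $[G']$ and the probability measure on $[N]$. As in \cite{LZ2}, quotients of this kind are identified with their counterparts over $\A\la t\ra\cap\A[[t]]$. The metaplectic loop group $\wt G(\A\la t\ra)$ acts through $\wt\Sp(\W_\A\la t\ra)$, and we write $\omega(g,h)=\omega(h)\omega(g)$. For $\phi\in\cS'(\X_\A)$ the theta lifting of $f$ is
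\begin{equation}\label{lift}
\theta^f_\phi(g)=\int_{G'(F[[t]])\backslash G'(\A[[t]])}\ \sum_{r\in\X}\omega(g,h)\phi(r)\,f(h)\,dh,\qquad g\in\wt G(\A\la t\ra).
\end{equation}

\section{Absolute convergence of theta integrals}\label{s3}

\begin{proposition}\label{conv}
Let $\phi\in\cS'(\X_\A)$, let $f$ be a cusp form, and let $\Omega_0\subset G(\A)$ be compact. Then
\[
|f(h)|\sum_{r\in\X}\big|\phi\big(r\cdot(u,h)\big)\big|
\]
is bounded on the set of $(u,h)\in G(\A[[t]])\times G'(\A[[t]])$ with $u(0)\in\Omega_0$.
\end{proposition}

Since $[G']$ has finite volume, the proposition applied to $\omega(g)\phi$ shows that \eqref{lift} converges absolutely.

If $V$ is anisotropic, put $A^+=\{1\}$ and $|1|=1$. Otherwise we may assume $\dim V\ge3$, so that $\SO(V)$ is semisimple. Fix a maximal split torus $T$ and a set of simple roots, and embed $\mathbb R_{>0}^{\dim T}$ diagonally in $T(F_\infty)$. Let $A^+$ consist of its elements $a$ with $\alpha(a)\ge1$ for every simple root $\alpha$, and put $|a|=\max_\alpha\alpha(a)$. Reduction theory \cite{Go} and the compactness of $\SO(V)(\A)\backslash G'(\A)$ give a compact set $\Omega$ with $G'(\A)=G'(F)A^+\Omega$.

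The expression in the proposition is left $G'(F)$-invariant in $h$, so the proposition follows from the next two lemmas. The letters $C,\epsilon$ denote positive constants which may change from line to line.

\begin{lemma}\label{upper}
If $u(0)\in\Omega_0$ and $h(0)\in a\Omega$ with $a\in A^+$, then
\[
\sum_{r\in\X}\big|\phi\big(r\cdot(u,h)\big)\big|\le C\exp\big(C\log^2|a|\big).
\]
\end{lemma}

\begin{proof}
We use the Poisson summation argument of \cite{Z,LZ1}. By (a) and linearity we may assume $\phi=\omega(\sigma b)\phi'$, where $\sigma=qt+\cdots\in\Aut^+$, $b\in\Sp(\W_\A[[t]])$, and $\phi'$ is a $\prod_vK_v$-translate of a basic function. Then $\phi'$ is itself basic. At finite places this follows from (b) and (c). At an infinite place, the polynomial multiples of $\phi_{0,v}$ form the module generated by $\phi_{0,v}$ under the Heisenberg Lie algebra of $\W_v[t,t^{-1}]$, which $K_v$ normalizes. Hence
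\[
|\phi'(x)|\le C\prod_{j\ge1}\varphi(x_j),
\]
where the function $\varphi$ on $\W_\A$ is a Gaussian $e^{-\epsilon\|\cdot\|^2}$ times the characteristic function of a compact open subgroup of the finite adelic points.

The element $g=(u,h)\sigma b$ preserves each $t^{-j}\Y_\A$. It acts on $t^{-j}\Y_\A/t^{1-j}\Y_\A$ by $q^jad$, where $d$ is independent of $j$ and stays in a fixed compact subset of $\mathrm{GL}(\W_\A)$. So $(rg)_j$ is $r_jq^jad$ plus a function of $r_{j+1},r_{j+2},\dots$. Since $\hat\varphi\ge0$, Poisson summation gives
\[
\sum_{w\in\W}\varphi(wq^jad+z)\le\vartheta_j:=\sum_{w\in\W}\varphi(wq^jad)\qquad(z\in\W_\A).
\]
Restrict to $r$ with a pole of bounded order, sum over $r_1$, then over $r_2$, and so on, and let the bound tend to infinity. This shows that the sum in the lemma is at most $C\prod_j\vartheta_j$.

Put $\tau=|q|^{1/[F:\mathbb Q]}>1$. Modulo $F^\times$ and a fixed compact set of ideles, $q^j$ is the archimedean scalar $\tau^j$. The operator norm of $a^{-1}$ is at most $C|a|^{\nu}$ for some $\nu>0$. So the nonzero terms of $\vartheta_j$ are indexed by points of a fixed lattice $\mathbb Z^D$, and
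\[
\vartheta_j\le\Big(\sum_{n\in\mathbb Z}\exp\big(-\epsilon\tau^{2j}|a|^{-2\nu}n^2\big)\Big)^D\le\big(1+C|a|^{2\nu}\tau^{-2j}\big)^D .
\]
Here we used $\sum_ne^{-sn^2}\le1+2/s$. In $\sum_j\log\vartheta_j$, the first $O(1+\log|a|)$ terms are each $O(1+\log|a|)$, and the remaining terms have bounded sum.
\end{proof}

Exponential decay of cusp forms is due to J.~Bernstein; see \cite{KO} and \cite[Appendix A]{GMP}. We include a proof of the version we need.

\begin{lemma}\label{decay}
We have $|f(a\kappa)|\le Ce^{-\epsilon|a|}$ for $a\in A^+$ and $\kappa\in\Omega$.
\end{lemma}

\begin{proof}
Cusp forms are bounded \cite[I.2.18]{MW}, so we may assume that $V$ is isotropic. Let $(X_i)$ be an orthonormal basis of the Lie algebra of $G'(F_\infty)$ adapted to the Cartan decomposition. Write $X_I=X_{i_1}\cdots X_{i_k}$ and $|I|=k$. We first show that
\begin{equation}\label{cauchy}
\sup|X_If|\le C(Ck)^k\qquad(k=|I|\ge1).
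\end{equation}
Since $f$ is finite under $K$ and under the center of the enveloping algebra, it is killed by a nonzero polynomial $p(\Delta)$ in $\Delta=\sum X_i^2$. The bounded solutions $\chi$ of $p(\Delta)\chi=0$ on $G'(F_\infty)$ form a Banach space under the supremum norm. By elliptic regularity \cite[Theorem 7.5.1]{Ho} they are real analytic, and each $\chi\mapsto X_I\chi(1)$ is continuous. Apply Cauchy's inequality to $\chi(e^{s_1X_{i_1}}\cdots e^{s_kX_{i_k}})$ on a polydisc of radius $\delta/k$, with $\delta$ depending on $\chi$. It shows that the closed, convex, symmetric sets
\[
\{\chi:\ |X_I\chi(1)|\le(jk)^k\text{ whenever }k=|I|\ge1\},\qquad j=1,2,\dots,
\]
cover the space. By Baire's theorem one of them contains a ball about $0$. Taking for $\chi$ the functions $x\mapsto f(hx)$, $h\in G'(\A)$, gives \eqref{cauchy}.

Now choose a simple root with $\alpha(a)=|a|$, and let $M$ be the unipotent radical of the corresponding maximal parabolic subgroup. Let $f'$ be $f$ or any $X_If$. The function $n\mapsto f'(na\kappa)$ on $[M]$ has mean zero. It is right invariant under a compact open subgroup of $M(\A_{\mathrm{fin}})$ that does not depend on $I,a,\kappa$, so it descends to a fixed compact connected nilmanifold. Its supremum is therefore at most a constant times the supremum of its gradient. For $Z\in\operatorname{Lie}M(F_\infty)$ we have $\|\mathrm{Ad}(a\kappa)^{-1}Z\|\le C|a|^{-1}\|Z\|$. Hence
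\[
\sup_{n\in[M]}|f'(na\kappa)|\le C|a|^{-1}\max_i\sup_{n\in[M]}|X_if'(na\kappa)|.
\]
Iterating and using \eqref{cauchy}, we get $|f(a\kappa)|\le C(Ck/|a|)^k$ for all $k\ge1$. For large $|a|$ take $k=\lfloor|a|/(eC)\rfloor$.
\end{proof}

\begin{remark}\label{growth}
The square in Lemma~\ref{upper} cannot be removed. Take $F=\mathbb Q$ and $V$ isotropic. Let $\phi$ be the rotation by a real $q>1$ of the Gaussian times the characteristic function of $\X_{\widehat{\mathbb Z}}$, and let $a=\operatorname{diag}(y,1,\dots,1,y^{-1})\in G'(\mathbb R)$. All terms of $\sum_r\phi(ra)$ are nonnegative. For large $y$, those whose coefficients lie on one line contracted by $a$ contribute at least
\[
\prod_{j\ge1}\sum_{n\in\mathbb Z}e^{-Cn^2q^{2j}y^{-2}}\ge\prod_{j\ge1}\max(1,\epsilon yq^{-j})\ge\exp(\epsilon\log^2y).
\]
So the kernel does not have the polynomial growth invoked for \cite[Proposition 3.2]{LZ2}, and rapid decay of $f$ is not enough. The conclusion of that proposition is supplied by Proposition~\ref{conv}.
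\end{remark}

\section{Rallis constant term formula}\label{s4}

\subsection{Parabolic subgroups and unipotent radicals}

Let $W=\ell^+\oplus W_0\oplus\ell^-$, where $W_0$ is nondegenerate and $\ell^\pm$ are complementary Lagrangians of $W_0^\perp$. We allow $\ell^\pm=0$ and $W_0=0$. Consider the lattice $\Lambda=t^{-1}\ell^-\oplus Y$ and its annihilator
\[
\Lambda^\perp=t\ell^+[[t]]\oplus W_0[[t]]\oplus\ell^-[[t]].
\]
They are dual $F[[t]]$-lattices for $\la\,,\ra_t$, and
\[
t\Lambda\subset\Lambda^\perp\subset Y\subset\Lambda,\qquad
\Lambda/\Lambda^\perp\cong W_\ell:=\ell^+\oplus t^{-1}\ell^-,\qquad
\Lambda^\perp/t\Lambda\cong W_0 .
\]
The stabilizers of the lattices $t\Lambda=\ell^-\oplus tY$, for $0\le\dim\ell^-\le\frac12\dim W$, are the standard maximal parabolic subgroups of the loop group of $G$. The unipotent radical $U$ consists of the elements acting trivially on both quotients above. It lies in $G[[t]]$, and its Lie algebra is
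\[
\fu=\{\xi\in\mathfrak{sp}(W((t))):\ \Lambda\xi\subset\Lambda^\perp,\ \Lambda^\perp\xi\subset t\Lambda\}.
\]
Put
\[
\cG=U\times G'[[t]],\qquad H=U\times N .
\]
Then $\cG$ preserves $\Y$ and $\Lambda\otimes V$, the subgroup $H$ is normal and pro-unipotent, and $\cG/H=G'$. We regard $f$ as a function on $\cG(\A)$ through this quotient. Gothic letters denote Lie algebras over $F$.

\subsection{The action of the unipotent radical}

For $r\in\W((t))$ define a linear form on the Lie algebra of $\cG$, the value at $r$ of the moment map, by $\mu_r(\zeta)=\frac12\la r,r\zeta\ra$. Since $\Y$ is isotropic and stable under $\zeta$,
\begin{equation}\label{shift}
\mu_{r+y}(\zeta)=\mu_r(\zeta)+\la y,r\zeta\ra\qquad(y\in\Y).
\end{equation}

Let $S$ be a closed pro-unipotent subgroup of $\cG$, and let $S_r$ be the stabilizer in $S$ of the class $r+\Y$. As $F$ has characteristic zero, $S_r=\exp\fs_r$ with $\fs_r=\{\zeta\in\fs:r\zeta\in\Y\}$. If $\zeta$ is an adelic point of $\fs_r$, then $r\exp\zeta-r\in\Y_\A$, and $\la r,r\zeta^j\ra=-\la r\zeta,r\zeta^{j-1}\ra=0$ for $j\ge2$. So \eqref{ext}, applied to $\omega(x)\phi$, gives
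\begin{equation}\label{char}
\phi(rsx)=\psi_r(s)\phi(rx)\quad\big(s\in S_r(\A),\ x\in\cG(\A)\big),\qquad\text{where }\psi_r(\exp\zeta)=\psi(\mu_r(\zeta)).
\end{equation}
This holds for every function $\phi$ on $\X_\A$. Hence $\psi_r$ is a character of $S_r(\A)$. It is trivial on $S_r(F)$, and it is trivial if and only if $\mu_r$ vanishes on $\fs_r$.

To compute $\mu_r$, view $r=\sum w_i\otimes v_i\in W((t))\otimes_{F((t))}V((t))$ as a pair of adjoint $F((t))$-linear maps:
\[
r(a)=\sum\la a,w_i\ra_t\,v_i,\qquad r^*(v)=\sum(v,v_i)\,w_i,\qquad (r(a),v)=\la a,r^*(v)\ra_t .
\]
For $a,b\in W((t))$ and $v,v'\in V((t))$, define $\xi_{a,b}\in\mathfrak{sp}(W((t)))$ and $\eta_{v,v'}\in\mathfrak{o}(V((t)))$ by
\[
w\,\xi_{a,b}=\la a,w\ra_t\,b+\la b,w\ra_t\,a,\qquad z\,\eta_{v,v'}=(z,v)v'-(z,v')v .
\]
Substituting, and using $\la w\otimes v,r\ra_t=(r(w),v)$, we find
\begin{align}
r\xi_{a,b}&=b\otimes r(a)+a\otimes r(b),&\mu_r(\xi_{a,b})&=-\Res\,(r(a),r(b)),\label{xi}\\
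r\eta_{v,v'}&=r^*(v)\otimes v'-r^*(v')\otimes v,&\mu_r(\eta_{v,v'})&=\Res\,(rr^*(v'),v).\label{eta}
\end{align}
Note that
\begin{equation}\label{inu}
\xi_{a,b}\in\fu\qquad\text{if }a\in\Lambda^\perp,\ b\in t\Lambda .
\end{equation}
Indeed, for $w\in\Lambda$ both $\la a,w\ra_t$ and $\la b,w\ra_t$ lie in $F[[t]]$, and for $w\in\Lambda^\perp$ the second lies in $tF[[t]]$.

\subsection{Tower property}

The space $t^{-1}\ell^-\otimes V$ is a Lagrangian of $W_\ell\otimes V$. Let $\theta^{\ell,f}$ denote the classical theta lifting of $f$ to $\wt\Sp(W_\ell)$, in the Schr\"odinger model on this Lagrangian.

\begin{theorem}[Liu--Zhu]\label{main}
Let $\phi\in\cS'(\X_\A)$ and let $f$ be a cusp form on $G'(\A)$. For every $g\in\wt G(\A\la t\ra)$,
\[
\int_{[U]}\theta^f_\phi(ug)\,du
=\int_{[G']}\ \sum_{r\in t^{-1}\ell^-\otimes V}\omega(g,h)\phi(r)\,f(h)\,dh
=\theta^{\ell,f}_{\omega(g)\phi}(1),
\]
where in the last term $\omega(g)\phi$ is restricted to $t^{-1}\ell^-\otimes V(\A)$.
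\end{theorem}

\begin{corollary}
Let $\pi$ be an irreducible cuspidal representation of $G'(\A)$ whose classical theta lifting to $\wt\Sp_{2j}(\A)$ is zero for all $j<n$. If $\dim W<2n$ and $f\in\pi$, then $\theta^f_\phi$ has zero constant term along every standard proper parabolic subgroup.
\end{corollary}

The corollary follows because $\dim W_\ell\le\dim W$, and because the unipotent radical of a standard proper parabolic subgroup contains some $U$ as a normal subgroup.

We begin the proof of the theorem. The second equality is the definition of $\theta^{\ell,f}$. For the first, replace $\phi$ by $\omega(g)\phi$, so that $g=1$. By \eqref{act} the constant term is
\begin{equation}\label{ct}
\int_{[\cG]}\sum_{r\in\X}\phi(rx)f(x)\,dx .
\end{equation}
Since $[U]$ is compact, Proposition~\ref{conv} shows that this converges absolutely. We may therefore split the sum according to the orbits of $\cG(F)$ on $\X\cong\W((t))/\Y$.

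The subset $t^{-1}\ell^-\otimes V\cong(\Lambda\otimes V)/\Y$ is a union of orbits. If $r$ lies in it and $s\in H(\A)$, then $rs-r$ is an adelic point of $\Lambda^\perp\otimes V$. So $rs-r$ belongs to $\Y_\A$ and is orthogonal to $r$, and \eqref{ext} gives $\phi(rsh)=\phi(rh)$ for $h\in G'(\A)$. As $[H]$ has volume one, these $r$ contribute exactly the middle term of the theorem. It remains to prove the following.

\begin{proposition}\label{vanish}
If $r\in\X$ and $r\notin\Lambda\otimes V$, then the orbit of $r$ contributes zero to \eqref{ct}.
\end{proposition}

\subsection{Vanishing of the remaining orbits}

For $r\in\W((t))$ outside $\Lambda\otimes V$, let $k\ge1$ be least with $t^kr\in\Lambda\otimes V$. The class of $t^kr$ in $(\Lambda/t\Lambda)\otimes V$ is nonzero. Let $E=E(r)\ne0$ be the smallest subspace of $V$ such that this class lies in $(\Lambda/t\Lambda)\otimes E$. By the duality between $\Lambda$ and $\Lambda^\perp$,
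\begin{equation}\label{E}
r(t^k\Lambda^\perp)\subset V[[t]],\qquad E=\{r(a)\bmod t:\ a\in t^k\Lambda^\perp\}.
\end{equation}
Since $t^k\Y\subset t\Lambda\otimes V$, the space $E(r)$ depends only on $r+\Y$. Moreover $E(r\cdot(u,h))=E(r)h(0)$ for $(u,h)\in\cG(F)$.

\begin{lemma}\label{keylem}
Suppose that $\mu_r$ vanishes on $\fh_r$. Then $E$ is totally isotropic. If $S$ is the preimage of $N_E$ in $\cG$, then $\fs_r$ maps onto $\fn_E$, and $\mu_r$ vanishes on $\fs_r$.
\end{lemma}

\begin{proof}
By \eqref{shift}, neither the hypothesis nor the conclusion changes when an element of $\Y$ is added to $r$. The hypothesis says that $\mu_r|_{\fh}$ factors through the map $\fh\to\W((t))/\Y$, $\zeta\mapsto r\zeta$. The image of this map is finite dimensional, so every linear form on it is given by pairing with an element of $\Y$. By \eqref{shift} again, \emph{we may assume that $\mu_r$ vanishes on all of $\fh$}.

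The Lie algebra $\fh$ contains $t^i\xi_{a,b}$ and $t^{i+1}\eta_{v,v'}$ for all $i\ge0$, $a\in\Lambda^\perp$, $b\in t\Lambda$ and $v,v'\in V$. By \eqref{xi} and \eqref{eta}, both $\la b,r^*r(a)\ra_t$ and $t\,(rr^*(v'),v)$ then lie in $F[[t]]$. In other words,
\begin{equation}\label{int}
r^*r(t\Lambda^\perp)\subset\Lambda^\perp,\qquad rr^*(V)\subset t^{-1}V[[t]].
\end{equation}
For $a,a'\in t^k\Lambda^\perp\subset t\Lambda^\perp$ it follows that
\[
(r(a'),r(a))=\la a',r^*r(a)\ra_t\in\la t\Lambda,\Lambda^\perp\ra_t\subset tF[[t]].
\]
So $E$ is totally isotropic, by \eqref{E}.

The Lie algebra $\fn_E$ is spanned by the $\eta_{v,v'}$ with $v\in E$ and $v'\in E^\perp$. Given such a pair, choose $a\in t^k\Lambda^\perp$ with $r(a)\equiv v\bmod t$, and put
\[
b=r^*(v'),\qquad \zeta=\xi_{a,b}+\eta_{r(a),v'} .
\]
For every $a'\in t^k\Lambda^\perp$ we have $\la a',b\ra_t=(r(a'),v')\in tF[[t]]$, because $v'\in E^\perp$. Hence $t^kb\in t\Lambda$, and $\xi_{a,b}=\xi_{t^{-k}a,\,t^kb}$ lies in $\fu$ by \eqref{inu}. Thus $\zeta$ belongs to $\fs$ and maps to $\eta_{v,v'}$. Adding \eqref{xi} and \eqref{eta} gives
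\begin{equation}\label{key}
r\zeta=r^*r(a)\otimes v'+a\otimes rr^*(v'),\qquad\mu_r(\zeta)=0 .
\end{equation}
Since $a\in t\Lambda^\perp\subset tY$, both terms of $r\zeta$ lie in $\Y$ by \eqref{int}. So $\zeta\in\fs_r$, and $\fs_r\to\fn_E$ is onto. The kernel of this map is $\fh_r$. Hence $\fs_r$ is spanned by $\fh_r$ and the elements $\zeta$, and $\mu_r$ vanishes on all of these.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{vanish}]
Choose $p\ge1$ with $t^pr\in\Y$. By \eqref{ext}, the elements of $\cG(\A)$ congruent to $1$ modulo $t^{2p}$ do not change $\phi(r'x)$ for any $r'$ in the orbit, and they do not change $f(x)$. Dividing by them, we may treat $\cG$ as a finite dimensional unimodular algebraic group.

Let $\Gamma$ be the stabilizer of $r+\Y$ in $\cG(F)$. Let $M$ be a unipotent $F$-subgroup of $\cG$ that fixes $r+\Y$ and is normalized by $\Gamma$. Then $\Gamma M(\A)$ is closed because $[M]$ is compact, and unimodular by the product formula. Unfolding and using \eqref{char}, the contribution of the orbit is
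\[
\int_{\Gamma\backslash\cG(\A)}\phi(rx)f(x)\,dx
=\int_{\Gamma M(\A)\backslash\cG(\A)}\phi(rx)\Big(\int_{[M]}\psi_r(s)f(sx)\,ds\Big)dx .
\]
We choose $M$ so that the inner integral vanishes.

If $\mu_r$ is nonzero on $\fh_r$, take $M=H_r$. Then $f(sx)=f(x)$ and $\psi_r$ is a nontrivial character, so the inner integral is zero.

Otherwise take $M=S_r$, with $S$ as in Lemma~\ref{keylem}. The group $\Gamma$ preserves $E(r)$, so it normalizes $M$. By the lemma, $\psi_r$ is trivial on $M(\A)$, and $M(\A)\to N_E(\A)$ is onto. This map carries the invariant probability measure on $[M]$ to that on $[N_E]$. The inner integral is therefore the constant term of $f$ along $N_E$, which is zero by \eqref{cusp}.

This proves the proposition, and with it Theorem~\ref{main}.
\end{proof}

\begin{remark}
The proof that $E$ is isotropic works equally well with $\fu$ in place of $\fh$. So if $V$ is anisotropic, $\mu_r$ is nonzero on $\fu_r$ for every $r\notin\Lambda\otimes V$. Theorem~\ref{main} then remains true when the integral in \eqref{lift} is taken over $[G']$ alone, which recovers \cite[Proposition 4.9(i)]{LZ2}.
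\end{remark}

\end{document}
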